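# A Quantitative H-Theorem for Generalized Entropies: Necessary and Sufficient Conditions on the Nonlinear Kinetics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which nonlinear Fokker-Planck kinetics of Brownian particles obey the H-theorem in the strong form $I\ge\lambda D$. Here $D$ is the statistical distance from equilibrium, $I$ is the entropy production, and $\lambda>0$ is the same for all distributions of a given mass. For kinetics with power-law bounds at low and high density, in dimension $n\ge2$ and apart from one borderline point, we find three explicit conditions which together are necessary and sufficient. No displacement convexity, symmetry, pointwise bound or closeness to equilibrium is assumed. The inequality holds for bosons in every dimension $n\ge2$ and for every subcritical mass, while it fails for fermions. For the $\kappa$-kinetics with linear mobility and $n\ge3$ it holds exactly when $|\kappa|<2/(n+2)$, beyond the displacement convex range $|\kappa|\le1/n$.

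PACS numbers: 05.10.Gg, 05.20.-y

## I. Introduction

Nonlinear Fokker-Planck equations give a dynamical origin to quantum and power-law statistics [1]. In 2001 Kaniadakis [2] showed, for a general class of transition probabilities, that the kinetics selects an entropy and that the associated distance $D$ from equilibrium satisfies $dD/dt=-I\le0$. Rigorous H-theorems of this kind were obtained later, for instance in [3]. The sign of $I$ gives no rate of relaxation. A rate follows if
$$
I(f)\ge\lambda D(f)\tag{1}
$$
for all $f$ of the given mass. This is the Fokker-Planck counterpart of Cercignani's conjecture [4]. For the linear kinetics it is the logarithmic Sobolev inequality [5].

For linear mobility, (1) was proved with $\lambda=2$ in [6–8] under McCann's displacement convexity condition [9]. The recent classification of admissible entropies in [10] also requires linear mobility and McCann's condition. Outside this setting, inequalities of the form (1) have been proved for distributions trapped between two stationary states, both for fast diffusion [11] and for nonlinear mobilities [12].

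The quantum kinetics have been studied separately. For bosons, exponential decay was obtained for $n=1$ in [13] and for radial solutions with $n=2$ in [14]. For $n=3$ it was observed numerically in [15]. For fermions it was obtained under a pointwise bound in [16], and for general data after a waiting time in [17].

A further test case is the $\kappa$-kinetics [2,18], built on
$$
\ln_{\{\kappa\}}(x)=\frac{x^\kappa-x^{-\kappa}}{2\kappa}.
$$
Its equilibria are normalizable for $|\kappa|<2/n$, but McCann's condition holds only for $|\kappa|\le1/n$.

In this paper we characterize the kinetics for which (1) holds. We first exhibit three mechanisms that destroy it: depletion of the tail, escape of slowly moving particles, and concentration at zero velocity. We then prove that there are no others. Finally we apply the criterion to the quantum, nonextensive and $\kappa$-statistics.

## II. Transition probabilities and regular kinetics

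In [2] the probability of a jump between sites with populations $f$ and $f'$ contains a factor $\gamma(f,f')$ such that $\gamma(f,f')/\gamma(f',f)=\kappa(f)/\kappa(f')$. Two functions survive in the Fokker-Planck limit: the mobility $\gamma(f)=\gamma(f,f)$, and $h(f)=\ln\kappa(f)$. The entropy density is $-\int_0^fh$. From now on $\kappa$ denotes only the deformation parameter.

We write $X\lesssim Y$ if $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Constants may depend on the kinetics, the dimension and the mass, but not on the distribution.

We call a kinetics *regular* if $\gamma$ and $h'$ are continuous and positive on $(0,\infty)$, $\gamma(0)=0$, and
$$
\gamma(f)\lesssim f,\qquad h'(f)\asymp f^{-1-\alpha_0}\qquad(f\le1),\tag{2}
$$
$$
\gamma(f)\asymp f^{\beta},\qquad h'(f)\asymp f^{-1-\alpha}\qquad(f\ge1),\tag{3}
$$
with real exponents $\alpha_0<2/n$, $\alpha$ and $\beta$. Nothing more is required at intermediate densities.

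The equilibria decay like $|v|^{-2/\alpha_0}$ if $\alpha_0>0$, and faster than any power otherwise. The bound on $\alpha_0$ therefore says that they have finite mass. The function $h$ is bounded above exactly when $\alpha>0$.

## III. Fokker-Planck kinetics and entropy production

Let $v\in\mathbb R^n$, $n\ge2$, and $V=|v|^2/2$. In suitable units the evolution equation of Brownian particles is
$$
\partial_tf=\nabla\cdot[\gamma(f)\nabla\varphi],\qquad\varphi=h(f)+V-\mu .\tag{4}
$$
We take $h(0+)<\mu<h(\infty)$, and fix $\delta>0$ such that $\mu\pm3\delta$ lie in the same interval. Put $\Phi(\tau)=h^{-1}(\mu-\tau)$, extended by zero for $\tau\ge\mu-h(0+)$. The stationary distributions and their masses are
$$
F_s=\Phi(V-s),\qquad M_s=\int F_s\,d^nv\qquad(s\le3\delta).
$$
The mass of the system is $M=M_0$. As $\mu$ varies, $M$ takes every value below the critical mass of condensation, which may be infinite.

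A *state* is a function $f\ge0$ of mass $M$ whose truncations $\min\{\max\{f,\epsilon\},1/\epsilon\}$ belong to $H^1_{\rm loc}$ for all $\epsilon>0$. We define
$$
d_s(f)=\int_{F_s}^{f}[h(\rho)+V-\mu-s]\,d\rho\ge0,
$$
$$
D(f)=\int d_0(f)\,d^nv,\qquad I(f)=\int_{f>0}\gamma(f)|\nabla\varphi|^2\,d^nv .
$$
Then $D$ is the statistical distance of [2], and $dD/dt=-I$ along sufficiently regular solutions of (4).

Three elementary facts will be used. First, $d_s(f)=d_0(f)+d_s(F_0)-s(f-F_0)$, so that for every state
$$
D(f)\le\int d_s(f)\,d^nv .\tag{5}
$$
Second, since $h$ is increasing,
$$
d_s(f)\ge\begin{cases}(s'-s)(f-F_{s'})_+&\text{if }s'>s,\\ (s-s')(F_{s'}-f)_+&\text{if }s'<s.\end{cases}\tag{6}
$$
Third, the substitution $\rho=\Phi(V-s+y)$ gives
$$
d_s(f)=\int_0^{s-\varphi}y\,|\Phi'(V-s+y)|\,dy .\tag{7}
$$

## IV. Quantitative H-theorem and its three obstructions

**Theorem.** *Consider a regular kinetics with $n\ge2$ and $(n,\alpha_0)\ne(2,1/2)$. There exists $\lambda>0$ such that (1) holds for all states if and only if the following three conditions are satisfied.*

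*A) $\alpha_0<2/(n+2)$, that is, the equilibrium has finite energy.*

*B) $\inf_{f>0}\gamma(f)/f>0$.*

*C) At least one of the following inequalities holds:*
$$
\beta\ge2\alpha+1-\frac2n,\qquad\beta\ge\alpha+1,\qquad\beta\ge2\quad(\beta>2\text{ if }n=2).
$$

The criterion does not depend on $M$, although $\lambda$ may. The point $(n,\alpha_0)=(2,1/2)$ and masses at or above the critical one are not treated here.

Suppose that A), B) and C) hold. Let $f(t)$ be any solution of (4), consisting of states, which obeys the H-theorem in the integrated form $D(t)+\int_{t'}^tI\le D(t')$ for $0\le t'\le t$. Then
$$
D(t)\le e^{-\lambda t}D(0),\qquad\|f(t)-F_0\|_{L^1}\lesssim e^{-\lambda t/2}D(0)^{1/2}.\tag{8}
$$
The first bound is Gronwall's lemma. For the second, note that $M_s$ is convex in $s$ by the layer-cake formula, hence Lipschitz on $[0,\delta]$. For $0<s\le\delta$, (6) gives
$$
\tfrac12\|f-F_0\|_{L^1}\le M_s-M+D/s\lesssim s+D/s .
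$$
Take $s=\sqrt D$ if $D\le\delta^2$, and use $\|f-F_0\|_{L^1}\le2M$ otherwise.

In the rest of this section we prove that the conditions are necessary.

*A) Depletion of the tail.* Suppose that $p=1/\alpha_0\le1+n/2$, with $p<2$ if $n=2$. By (2), $\Phi\asymp\tau^{-p}$ and $|\Phi'|\asymp\tau^{-p-1}$ for $\tau\ge1$. Choose $R_1\ge2$ with $\int_{|v|<R_1}F_\delta>M$, and put $J(y)=\int_0^y(1+x)^{-p/2}dx$.

For large $T$ define $\psi$ by $J(\psi)=J(T)\theta$, where $\theta$ rises from $0$ for $|v|\le R_1$ to $1$ for $|v|\ge R_2$. If $n\ge3$, take $R_2=2R_1$ and $\theta$ linear in $|v|$. If $n=2$, take $R_2=T^{1/4}$ and $\theta$ linear in $\ln|v|$. By continuity, $f=\Phi(V-s+\psi)$ has mass $M$ for some $s\in[0,\delta]$.

Since $\nabla\varphi=-\nabla\psi$ and $\gamma(f)\lesssim(1+\psi)^{-p}$,
$$
I\lesssim J(T)^2\int|\nabla\theta|^2 .
$$
For $R_2<|v|<\sqrt T$, (7) gives $d_0(f)\gtrsim V^{1-p}$. Hence $D\gtrsim T^{1+n/2-p}$ if $p<1+n/2$, and $D\gtrsim\ln T$ if $p=1+n/2$.

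For $n\ge3$, $I$ is $O(1)$, $O(\ln^2T)$ or $O(T^{2-p})$ according as $p>2$, $p=2$ or $p<2$. For $n=2$, $I\lesssim T^{2-p}/\ln T$. In all cases $I/D\to0$.

*B) Escape of slow particles.* We may now assume A). Then $F_0$ has finite energy and entropy. Since $\alpha_0<1/2$, the function
$$
Q(f)=\int_0^f\sqrt{\gamma(\rho)}\,h'(\rho)\,d\rho
$$
is finite, and $I=\int|\sqrt{\gamma(f)}\,v+\nabla Q(f)|^2$.

Fix $\rho>0$. Let $u$ have mass $M$ and equal $\rho$ on a ball, with $Q(u)$ falling linearly to zero across a thin shell. For $f=u(\cdot-z)$ and $|z|\to\infty$,
$$
I=|z|^2\int\gamma(u)+O(|z|),\qquad D=\tfrac12M|z|^2+O(|z|).
$$
As the shell becomes thinner, $M^{-1}\int\gamma(u)\to\gamma(\rho)/\rho$. Therefore (1) implies
$$
\lambda\le2\inf_\rho\frac{\gamma(\rho)}{\rho}.\tag{9}
$$
This argument does not use (3). It also applies to kinetics defined only up to a saturation density.

*C) Concentration.* Assume A) and B), so that $\beta\ge1$, and suppose that C) fails. Let $u\le\rho$ be a spike equal to a large value $\rho$ for $|v|\le r$, with $\int u<M$. Then $f=\max\{F_s,u\}$ has mass $M$ for some $s\le0$. By (6), and because $\nabla\varphi=0$ where $f=F_s>0$,
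$$
D\gtrsim\rho r^n,\qquad I\le2\int\big(|\nabla Q(u)|^2+\gamma(u)|v|^2\big).\tag{10}
$$

For $n\ge3$, let $Q(u)$ fall linearly to zero on $r\le|v|\le2r$. Since $Q(\rho)^2\lesssim\rho^{(\beta-2\alpha)_+}\ln^2\rho$,
$$
I/D\lesssim\rho^{(\beta-2\alpha)_+-1}r^{-2}\ln^2\rho+\rho^{\beta-1}r^2 .
$$
The failure of C) means that there is $\nu$ with
$$
\max\{\beta-1,2/n\}<\nu<1-(\beta-2\alpha)_+ .
$$
With $r^2=\rho^{-\nu}$ and $\rho\to\infty$, both $\int u$ and $I/D$ tend to zero.

For $n=2$ we have $\beta\le2$ and $\beta<2\alpha$, so $Q(\infty)-Q(\rho)\lesssim\rho^{\beta/2-\alpha}$. Take $\rho r^2=(\ln\rho)^{-1/2}$ and $\rho_1=\rho^{1/4}$. Let $Q(u)$ fall from $Q(\rho)$ to $Q(\rho_1)$ linearly in $|v|$ on $[r,2r]$, and then to zero linearly in $\ln|v|$ on $[2r,\sqrt r]$. Then $\int u\lesssim\rho r^2+\rho_1r\to0$, and
$$
I\lesssim\rho_1^{\beta-2\alpha}+\frac1{\ln(1/r)}+\rho^2r^4+\rho_1^2r^2\lesssim\frac1{\ln\rho}.
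$$
Since $D\gtrsim(\ln\rho)^{-1/2}$, again $I/D\to0$.

## V. Sufficiency of the three conditions

Assume A), B) and C), and let $f$ be a state with $I<\infty$. We treat separately the densities above and below
$$
\rho_*=F_{2\delta}(0),\qquad h(\rho_*)=\mu+2\delta .
$$
High densities are handled by a capacity estimate on level sets, in the tradition of Talenti [19] and Maz'ya [20]. Bounded densities are handled by a nonlinear version of the multiplier proof of Hardy's inequality; linear Hardy-Poincaré inequalities play the corresponding role in [11].

*1. The cost of crossing a range of densities.* Let $E=\{\rho<f\le\rho'\}$ with $0<\rho<\rho'<\infty$. Let $g(f)$ be either $1$ or $f$, and put $u=\int_\rho^{f}g\,h'\,1_{(\rho,\rho')}$. This function is nonnegative, bounded and integrable.

For a radially nonincreasing cutoff $0\le\chi\le1$, integration by parts gives $\int\chi\,v\cdot\nabla u\ge-n\int u$. Expanding $|\nabla\varphi|^2$ and letting $\chi\uparrow1$, we obtain
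$$
\int_Eg(f)\big(|v|^2+|\nabla h(f)|^2\big)\le\int_Eg(f)|\nabla\varphi|^2+2n\int u .\tag{11}
$$

Let $\omega$ be the volume of the unit ball, and define $r(\rho)$ by $\omega r(\rho)^n=|\{f>\rho\}|$. Suppose that $r(\rho')>0$ and
$$
\Delta:=h(\rho')-h(\rho)-\tfrac12[r(\rho)^2-r(\rho')^2]>0 .
$$
We claim that
$$
\int_E|\nabla\varphi|^2\ge n\omega\,\Delta^2\Big(\int_{r(\rho')}^{r(\rho)}x^{1-n}dx\Big)^{-1}.\tag{12}
$$

To prove this, take $g=1$. By (11), $u\in H^1(\mathbb R^n)$ and $v\cdot\nabla u\in L^1$. For $0<t<h(\rho')-h(\rho)$ put
$$
a(t)=|\{u>t\}|=\omega x(t)^n,\qquad Y(t)=-\frac d{dt}\int_{u>t}|\nabla u|^2 .
$$
Talenti's consequence of the coarea formula and the isoperimetric inequality [19] states that $n^2\omega^{2/n}a^{2-2/n}\le Y|a'|$ almost everywhere. Equivalently,
$$
\frac1Y\le\frac{|x'|}{n\omega x^{n-1}},\qquad\frac{na}Y\le x|x'| .\tag{13}
$$
Let $\zeta=(1-na/Y)_+$. Integration by parts gives $\int\zeta(u)\,v\cdot\nabla u=-n\int\zeta a\,dt$. Since $\nabla\varphi=v+\nabla u$ on $E$,
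$$
\int_E|\nabla\varphi|^2\ge\int\big[2\zeta(u)\nabla\varphi\cdot\nabla u-\zeta(u)^2|\nabla u|^2\big]=\int\zeta^2Y\,dt .
$$
By (13), $\int\zeta\,dt\ge\Delta$. The Cauchy-Schwarz inequality gives $\Delta^2\le\int\zeta^2Y\,dt\int Y^{-1}dt$, and the first bound in (13) yields (12).

*2. The size of the dense region.* Fix $\bar\rho>0$ with $\int(F_\delta-\bar\rho)_+>M$. There is a level $\rho\in(\bar\rho,F_\delta(0))$ such that
$$
\tfrac12r(\rho)^2<\mu+\delta-h(\rho).
$$
Otherwise the layer-cake formula would give $\int(f-\bar\rho)_+\ge\int(F_\delta-\bar\rho)_+>M$.

Apply (12) between $\rho$ and $\rho_*$. Here $\Delta\ge\delta$, $\gamma\gtrsim1$ on $E$, and $\omega r(\rho)^n\le M/\bar\rho$. It follows that
$$
r(\rho_*)^\sigma\lesssim I\quad\text{for each fixed }\sigma>0\text{ with }\sigma\ge n-2.\tag{14}
$$
In particular $|\{f>\rho_*\}|\lesssim I$.

*3. High densities.* We show that
$$
\int_{f>\rho_*}f\,[h(f)-\mu]\lesssim I .\tag{15}
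$$
For $k\ge0$ put
$$
\rho_k=2^k\rho_*,\quad r_k=r(\rho_k),\quad a_k=\omega r_k^n,\quad m_k=\rho_ka_k,
$$
$$
\ell_k=h(\rho_{k+1})-h(\rho_k)\asymp\rho_k^{-\alpha}.
$$
Let $I_k$ be the contribution of $E_k=\{\rho_k<f\le\rho_{k+1}\}$ to $I$. Note that $\sum m_k\le2M$. By (14), any fixed number of initial levels contributes at most $Ca_0\lesssim I$ to (15).

Call $k$ *narrow* if $r_k^2\le\ell_k$. Then $\Delta\ge\ell_k/2$ in (12), and $\int_{r_{k+1}}^{r_k}x^{1-n}dx\le r_k^2/r_{k+1}^n$. Hence
$$
I_k\gtrsim\rho_k^\beta\ell_k^2\,a_{k+1}/r_k^2\qquad(k\text{ narrow}).\tag{16}
$$

Suppose first that $\alpha<2/n$. Since $r_k^2\lesssim\rho_k^{-2/n}$, all $k$ beyond a fixed index are narrow, and for them
$$
I_k\gtrsim\rho_k^{\beta-2\alpha+2/n}a_{k+1}.
$$
If $\alpha>0$, then $h$ is bounded above, and each alternative in C) implies $\beta-2\alpha+2/n\ge1$. If $\alpha\le0$, then $\beta\ge1$ and $h(\rho)-\mu\lesssim\rho^{-\alpha}\ln(2+\rho)$ for $\rho\ge\rho_*$. In both cases $I_k\gtrsim m_{k+1}[h(\rho_{k+2})-\mu]$. Summation gives (15).

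Suppose now that $\alpha\ge2/n$. Then $h$ is bounded above, and it suffices to prove $\sum m_k\lesssim I$. We use the standard device of a slowly varying envelope. Fix $0<\epsilon\le1/2$, with $2(1+\epsilon)/n<\alpha$ if $\alpha>2/n$. Call $k$ a *peak* if $m_k>0$ and
$$
m_j\le2^{\epsilon|j-k|}m_k\quad\text{for all }j\ge0 .
$$
If $m_j>0$, an index $k$ maximizing $2^{-\epsilon|j-k|}m_k$ is a peak and satisfies $m_j\le2^{-\epsilon|j-k|}m_k$. Thus
$$
\sum_jm_j\lesssim\sum_{\rm peaks}m_k .
$$
At a peak, $a_{k+1}\le\frac34a_k$, so $\int_{E_k}|v|^2\gtrsim a_kr_k^2$. In (11) with $g=1$ we have $\int u\le\ell_ka_k$. Hence, for a large constant $K$,
$$
I_k\gtrsim\rho_k^\beta a_kr_k^2\qquad(k\text{ a peak},\ r_k^2\ge K\ell_k).\tag{17}
$$
For $\alpha\ge2/n$ the first alternative in C) implies the second, so two cases remain.

(i) Let $\beta\ge\alpha+1$. The peaks covered by (17) satisfy $I_k\gtrsim m_k$. We claim that, for a large fixed $N$, every other peak $k\ge N$ has a narrow index $j\in[k-N,k-1]$. If $\alpha>2/n$, the peak property gives
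$$
r_{k-N}^2\le2^{2(1+\epsilon)N/n}r_k^2\le CK\,2^{[2(1+\epsilon)/n-\alpha]N}\ell_{k-N},
$$
so $j=k-N$ is narrow. If $\alpha=2/n$, every index that is not narrow has $m_j\gtrsim1$, and $\sum m_j\le2M$ bounds the number of such indices. This proves the claim.

By (16), $I_j\gtrsim\rho_ja_{j+1}\ge2^{-N}m_k$. Each $j$ serves at most $N$ peaks, so $\sum m_k\lesssim I$.

(ii) Let $\beta<\alpha+1$, so that the third alternative holds. Choose $K'$ with $K'\rho_k^{1-\beta}\ge K\ell_k$ for all $k$. Peaks with $r_k^2\ge K'\rho_k^{1-\beta}$ satisfy $I_k\gtrsim m_k$ by (17). For the others $\rho_k\lesssim r_k^{-2/(\beta-1)}$, whence
$$
m_k\lesssim r_k^\sigma,\qquad\sigma=n-\frac2{\beta-1}.
$$
The third alternative gives $\sigma>0$ and $\sigma\ge n-2$. The radii decrease geometrically along the peaks, so these terms sum to at most $Cr_0^\sigma\lesssim I$, by (14). This completes the proof of (15).

Finally, use (11) with $g=f$, $\rho=\rho_*$ and $\rho'\to\infty$. We have $f\lesssim\gamma(f)$ by B). On $\{f>\rho_*\}$ we also have $u\le f[h(f)-\mu]$ and $h(f)-\mu\ge2\delta$. Therefore
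$$
\int_{f>\rho_*}f\,[1+V+h(f)-\mu]\lesssim I .\tag{18}
$$

*4. Bounded densities.* Put $\hat f=\min\{f,\rho_*\}$ and $\hat\varphi=h(\hat f)+V-\mu$. By B) and (18), uniformly for $|s|\le\delta$,
$$
\int\hat f|\nabla\hat\varphi|^2\lesssim I,\qquad0\le\int[d_s(f)-d_s(\hat f)]\lesssim I .\tag{19}
$$

We need a function $G$ on $[-2\delta,\infty)$, and constants $L\ge1+2\delta$ and $p>1+n/2$, such that
$$
G\asymp\Phi,\qquad-G'\asymp-\Phi',\qquad-(\tau+L)G'\ge pG .\tag{20}
$$
If $\alpha_0>0$, take $p=1/\alpha_0$ and $G=(\tau+L)^{-p}$; this is where A) enters. If $\alpha_0\le0$, then $-\Phi'\asymp\Phi^{1+\alpha_0}\gtrsim\Phi$ wherever $\Phi>0$. We then take $G=\Phi$, $p=n+2$ and $L$ large.

Fix $|s|\le\delta$ and $T>0$, and put $w=V-s$. Let $\psi$ be the truncation of $s-\hat\varphi$ either to $[0,T]$ or to $[-T,0]$. Define the nonnegative functions
$$
\Theta=\int_0^\psi y\,G(w+y)\,dy,\qquad\Lambda=-\int_0^\psi y\,G'(w+y)\,dy .
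$$
Both are bounded by $C_T(\hat f+F_s)$, hence integrable. Below, $G$ without an argument means $G(w+\psi)$. By (19), $\int G|\nabla\psi|^2\lesssim I$.

The last inequality in (20) reads
$$
-(w+L)G'(w+y)\ge pG(w+y)+yG'(w+y).
$$
Integrating against $y\,dy$ from $0$ to $\psi$ preserves the inequality for either sign of $\psi$. One integration by parts then gives the key estimate
$$
(w+L)\Lambda\ge(p-2)\Theta+\psi^2G .\tag{21}
$$

The chain rule gives $\nabla\Theta=\psi G\nabla\psi-\Lambda v$. If $h(0+)$ is finite, this is obtained by first replacing $\hat f$ by $\max\{\hat f,\epsilon\}$ and then letting $\epsilon\to0$. Consequently, for every bounded Lipschitz vector field $X$ with $|X|\lesssim(1+|v|)^{-1}$,
$$
\int\big[(X\cdot v)\Lambda-\Theta\,\nabla\cdot X\big]=\int\psi G\,X\cdot\nabla\psi .\tag{22}
$$
There is no contribution from infinity because $\Theta$ is integrable.

Let $\Omega=\{V<\delta\}$. Outside $\Omega$ take
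$$
X=(|v|^{-2}+K_1|v|^{-n})\,v,
$$
and extend $X$ continuously into $\Omega$ as a constant multiple of $v$. Outside $\Omega$ we have $\nabla\cdot X=(n-2)|v|^{-2}$. By (21), the integrand on the left of (22) is there at least
$$
\big(c_0+K_1|v|^{2-n}-C|v|^{-2}\big)\Lambda,\qquad c_0=1-\frac{n-2}{2(p-2)},
$$
with $C$ independent of $K_1$. The constant $c_0$ is positive because $p>1+n/2$. For large $K_1$ this expression is at least $c_0\Lambda/2$.

Again by (21), $\psi^2G|X|^2\lesssim\Lambda$ everywhere. The right side of (22) is therefore at most $C(I\int\Lambda)^{1/2}$, and absorbing it we find
$$
\int\Lambda\lesssim I+\int_\Omega(\Theta+\Lambda).
$$

In $\Omega$ we have $\Theta+\Lambda\lesssim\min\{|\psi|,\delta\}^2$. For $|\psi|\le\delta$ this holds because $G$ and $G'$ are bounded on $[-2\delta,3\delta]$. For larger $|\psi|$ it holds because $\psi\ge-4\delta$ and $G(\tau)\lesssim(\tau+L)^{-p}$ with $p>2$.

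Now let $T\to\infty$ and use (7), (19) and (20). In $\Omega$, the truncations of $\varphi-s$ and $\hat\varphi-s$ to $[-\delta,\delta]$ coincide. We obtain, for each sign and uniformly for $|s|\le\delta$,
$$
\int_{\pm(\varphi-s)>0}d_s(f)\lesssim I+\int_\Omega\min\{(\varphi-s)_\pm,\delta\}^2 .\tag{23}
$$

*5. The mass constraint.* On $\Omega\cap\{|\varphi|\le2\delta\}$ the density lies in a fixed compact subset of $(0,\infty)$, so $\gamma(f)\gtrsim1$ there. By Poincaré's inequality on the ball $\Omega$, the last integral in (23) is $\lesssim I$ whenever its integrand vanishes on at least half of $\Omega$.

Let $\bar s$ be a median of $\varphi$ on $\Omega$. If $|\bar s|\le\delta$, apply (23) with $s=\bar s$ and both signs. Then (5) gives $D\lesssim I$.

If $\bar s>\delta$, apply (23) with $s=\delta$ and the lower sign. By (6),
$$
I\gtrsim\int(F_{\delta/2}-f)_+\ge M_{\delta/2}-M>0 .
$$
If $\bar s<-\delta$, the choice $s=-\delta$ with the upper sign gives in the same way $I\gtrsim M-M_{-\delta/2}>0$. In both cases $I\gtrsim1$, and (23) with $s=0$ gives $D\lesssim I+1\lesssim I$.

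The theorem is proved. No compactness argument was used, so a value of $\lambda$ can be traced through the proof.

## VI. Quantum statistics

The kinetics of [1] has $\gamma(f)=f(1+\eta f)$ and $h(f)=\ln[f/(1+\eta f)]$.

*Bosons.* For $\eta>0$ we have $\alpha_0=0$, $\alpha=1$ and $\beta=2$, so A), B) and the second alternative of C) hold. Therefore
$$
\int f(1+\eta f)\Big|v+\nabla\ln\frac f{1+\eta f}\Big|^2d^nv\ge\lambda D(f)
$$
for all states. This holds for every mass when $n=2$, and for every subcritical mass when $n\ge3$. The states may be unbounded and need not be radial. For $n\ge3$ solutions can blow up in finite time [21]; the bounds (8) apply as long as they remain states and obey the integrated H-theorem.

The stimulation factor $1+\eta f$ is essential. With the same entropy and $\gamma(f)=f$, condition C) fails for every $n\ge2$. The bosonic inequality thus cannot be deduced by comparison with the linear mobility.

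More generally, consider any regular kinetics with Fickian diffusion, $\gamma h'=\mathrm{const}$. Then $\beta=\alpha+1$, and B) forces $\alpha_0=0$. In this class B) alone is necessary and sufficient.

*Fermions.* For $\eta<0$ the mobility vanishes at the saturation density. By (9), inequality (1) fails for every mass. The same holds for fermion-like quons. Boson-like quons have an exponentially growing mobility and are not covered by the theorem.

For $n\ge3$ the fermionic failure is stronger. Take $\eta=-1$, so that $Q(f)=2\arcsin\sqrt f$. Let
$$
r=R^{-\nu},\qquad\frac1{n-1}<\nu<\frac2n .
$$
Let $u=1-1/(Rr)$ on a ball of radius $r$ at distance $R$ from the origin, with $Q(u)$ falling linearly to zero across a shell of width $1/R$. Choose $s\le0$ so that $f=\max\{F_s,u\}$ has mass $M$. The bound on $I$ in (10) still applies, and $d_0(f)\gtrsim R^2$ on the ball. As $R\to\infty$,
$$
I\lesssim Rr^{n-1}\to0,\qquad D\gtrsim R^2r^n\to\infty .
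$$
Fermionic states arbitrarily far from equilibrium can thus produce arbitrarily little entropy. This is consistent with [17], where the exponential estimate starts only after the solution has moved away from saturation.

## VII. Nonextensive statistics

*Maxwell-Boltzmann statistics.* Here $h=\ln f$ and $\alpha_0=\alpha=0$. Among the regular kinetics with Maxwellian equilibrium, (1) holds exactly for those satisfying B).

The optimal constant can also be identified. Suppose that (1) holds with $\lambda=2$ for the mobility $f$, as it does here [5] and more generally under McCann's condition [7]. Comparison of the two productions, together with (9), shows that for any other mobility the optimal constant is exactly $2\inf\gamma(f)/f$.

*Tsallis statistics.* Here $h'\asymp f^{-q}$, so $\alpha_0=\alpha=q-1$. We leave aside $(n,q)=(2,3/2)$. Since $\alpha<2/n$, condition C) reduces to its first alternative. Thus (1) holds if and only if B) holds and
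$$
q<1+\frac2{n+2},\qquad\beta\ge2q-1-\frac2n .
$$
For $\gamma(f)=f$ this recovers the known range $q\le1+1/n$ [6–8]. For $n\ge3$, a mobility that is superlinear at high density enlarges the range, but never to $q=1+2/(n+2)$ or beyond.

## VIII. The κ-statistics

The $\kappa$-kinetics has $h(f)=\ln_{\{\kappa\}}(Zf)-\ln Z$ with a constant $Z>0$. Hence
$$
h'(f)=\frac{(Zf)^\kappa+(Zf)^{-\kappa}}{2f},\qquad\alpha_0=|\kappa|,\qquad\alpha=-|\kappa| .
$$
Since $\alpha\le0$, condition C) follows from B). For $n\ge3$ and any mobility satisfying (2) and (3), the quantitative H-theorem therefore holds if and only if
$$
\inf_{f>0}\frac{\gamma(f)}f>0\qquad\text{and}\qquad|\kappa|<\frac2{n+2}.
$$
The same criterion applies for $n=2$ and $|\kappa|\ne1/2$.

Take $n=3$ and $\gamma(f)=f$. Displacement convexity covers $|\kappa|\le1/3$. The theorem extends (1) to $1/3<|\kappa|<2/5$, and shows that it is false for $2/5\le|\kappa|<2/3$, although the equilibrium is still normalizable there.

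In the range $1/3<|\kappa|<2/5$, the Tsallis kinetics with the same mobility and the same tail, $q=1+|\kappa|$, violates (1) by concentration. The term $f^{1+|\kappa|}$ of the $\kappa$-entropy removes this obstruction, so that the only remaining requirement is a finite mean energy at equilibrium.
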